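# The numbers game with arbitrary amplitudes: classification and sharp length bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly classified the graphs on which the numbers game can terminate from a nonzero dominant position, assuming Eriksson's arithmetic condition on the amplitudes. We extend the classification to a class containing all of Donnelly's graphs and all symmetrizable graphs with arbitrary real amplitudes. The criterion is $\rho<2$, where $\rho$ is the spectral radius. Write $\rho=2\cos(\pi/h)$. On $n$ nodes, every game from a nonzero dominant position has between $c_nh$ and $C_nh^{\lfloor n/2\rfloor}$ moves, and both exponents are optimal. We also show that the spectral criterion for termination fails on every non-symmetrizable ray of matrices. The main tool is a new determinant bound for reflections in a simplicial cone.

## 1. Introduction

Let $n\ge2$. An *amplitude matrix* is a nonnegative $n\times n$ matrix $A=(a_{ij})$ with zero diagonal such that $a_{ij}>0$ if and only if $a_{ji}>0$. Its graph has an edge $ij$ when $a_{ij}>0$, and is always assumed connected. Donnelly's matrix is $M=2I-A$. We write $\rho(A)$ for the spectral radius.

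A *position* is a vector $\lambda\in\mathbb R^n$. It is *dominant* if $\lambda\ge0$. A node $i$ holding a number $d>0$ may be *fired*. This move, of *size* $d$, replaces $d$ by $-d$ and adds $a_{ij}d$ at every other node $j$. A *game* continues as long as some number is positive. If play starts at $\lambda$ and the moves made at node $i$ have total size $z_i$, then node $j$ holds

$$\lambda_j-2z_j+\sum_i z_ia_{ij}.\tag{1}$$

Call $A$ *admissible* if some game from some nonzero dominant position is finite. Call $A$ *symmetrizable* if $w_ia_{ij}=w_ja_{ji}$ for some positive numbers $w_i$. Every amplitude matrix on a tree is symmetrizable.

### Previous results

Eriksson's condition is:

> **(E)** On each edge, $a_{ij}a_{ji}\ge4$ or $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\ge3$.

It is exactly the condition under which the length and outcome of a game do not depend on the player's choices [8]. Donnelly's main theorem [6, Theorem 6.1] says that, under (E), $A$ is admissible if and only if its labelled graph is that of a finite Coxeter group, and that all games are then finite. Donnelly and Eriksson [7] gave a second proof, using Perron–Frobenius theory. Both papers assume (E).

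Without (E), the relevant results come from geometry. A symmetrizable game with $\rho(A)<2$ is a sequence of Euclidean foldings (see §3). Such sequences are finite. This goes back to Motzkin and Schoenberg [11], and is proved for an arbitrary order of foldings in [1, Theorem 2.1].

Uniform bounds for billiards in cones are due to Sinai [13], Sevryuk [12], Burago–Ferleger–Kononenko [2] and Chen [4]. For $n$ independent unit normals whose Gram matrix has least eigenvalue $\mu$, Chen's bound is

$$n!\,(4/\mu)^{n-1}.\tag{2}$$

His proof applies to foldings. It bounds the length of a game by $O_n(h^{2n-2})$, where $\rho(A)=2\cos(\pi/h)$. This is the best earlier general bound that I know. For paths with all products $a_{ij}a_{ji}\le1$, Chen [5] obtained the sharp collision bound $n(n+1)/2$.

### New results

We replace (E) by the following much weaker hypothesis.

> **(H)** $A$ is symmetrizable, or $a_{ij}a_{ji}\ge1$ on every edge.

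Put $K_n=2\,n!\,(\pi/2)^{n-1}$.

**Theorem 1.** *Under (H) the following are equivalent:*

- (a) *$A$ is admissible;*
- (b) *every game from every position is finite;*
- (c) *$\rho(A)<2$.*

*Suppose they hold, and define the real number $h>2$ by $\rho(A)=2\cos(\pi/h)$. The length $N$ of every game satisfies*

$$N\le\frac{K_n}{\sqrt{\det(I-A/2)}}\le K_n\,(h/2)^{\lfloor n/2\rfloor}.\tag{3}$$

*If the initial position is nonzero and dominant, then also*

$$N\ge \frac{h}{5n^{3/2}}.\tag{4}$$

Under (E) this is Donnelly's classification, and $h$ is the Coxeter number. In general there is no Coxeter group, and the length depends on the player. For each $n$, all the inequalities in (3) and (4) are optimal up to constant factors. Both extremes even occur from a single position.

**Theorem 2.** *Let $k=\lfloor n/2\rfloor$, and let $m\ge6$ with $m\equiv2\pmod 4$. There is an amplitude matrix on the $n$-node path, with $h$ arbitrarily close to $m$, and a strictly positive position from which one game has at most $km+1$ moves and another has at least $(m-1)(m/2-2)^{k-1}$ moves.*

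So in the setting of Theorem 1, the lengths of any two games from nonzero dominant positions agree up to an absolute constant factor when $n\le3$. For each $n\ge4$ their ratio can be arbitrarily large.

The spectral criterion characterizes symmetrizability in the following sense. Given an order of the nodes, the *round-robin game* sweeps through them repeatedly in that order, firing each node that is positive when visited.

**Theorem 3.** *An amplitude matrix $A$ is symmetrizable if and only if all games for $sA$ are finite whenever $0<s<2/\rho(A)$.*

*More precisely, if $A$ is not symmetrizable, there are $s_0<2/\rho(A)$ and an order of the nodes such that, for all $s\ge s_0$, the round-robin game for $sA$ is infinite from every nonzero dominant position.*

The upper bound comes from a geometric theorem that needs no sign condition on inner products. Let $\alpha_1,\dots,\alpha_n$ be linearly independent unit vectors in a Euclidean space, with Gram matrix $G$. A *fold at $i$* is a step

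$$x\longmapsto x-2\langle x,\alpha_i\rangle\alpha_i,\qquad\text{allowed only if }\langle x,\alpha_i\rangle>0.$$

**Theorem 4.** *Every sequence of folds has length at most $K_n/\sqrt{\det G}$.*

The largest eigenvalue of $G$ is at least $1$, so $\det G\ge\mu^{n-1}$. The bound is therefore at most $2\,n!\,\bigl(\pi/(2\sqrt\mu)\bigr)^{n-1}$. This is always smaller than (2), and it halves the exponent of $\mu$. Section 6 applies it to elastic collisions on a line.

The equivalence (a)–(c) alone could also be obtained by combining Perron–Frobenius theory with [1]. The main contributions are the sharp bounds and Theorems 2–4.

## 2. Proof of Theorem 4

We construct a bounded potential that increases by at least $\pi$ at each fold.

It suffices to bound a finite sequence of folds $x_0,\dots,x_N$. The same folds remain allowed after a small perturbation of $x_0$, and each $x_t$ is the image of $x_0$ under a fixed orthogonal map. By avoiding finitely many hyperplanes, we may assume that $\langle x_t,\alpha_j\rangle\ne0$ for all $t$ and $j$.

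For $J\subseteq[n]=\{1,\dots,n\}$, let $E_J$ be the span of $\{\alpha_j:j\in J\}$, and let $P_J$ be the orthogonal projection onto $E_J$. Then $P_Jx_t\neq0$ whenever $J\ne\emptyset$. Let $G_J$ be the corresponding principal submatrix of $G$, and put $V_J=\sqrt{\det G_J}$, with $V_\emptyset=1$.

For $k\in J$, let $u_{J,k}$ be the unit vector in $E_J$ that is orthogonal to $E_{J\setminus\{k\}}$ and has positive inner product with $\alpha_k$. Since volume is base times height,

$$\langle u_{J,k},\alpha_k\rangle=V_J/V_{J\setminus\{k\}}.\tag{5}$$

This ratio is at most $1$, so $V_J\ge\sqrt{\det G}$ for all $J$. Define

$$\theta_{J,k}(x)=\angle(P_Jx,\,u_{J,k})\in[0,\pi].$$

**Lemma 5.** *Let $x\mapsto x'$ be a fold at $i$ in our sequence. Let $S$ be nonempty with $i\notin S$. Put $J=S\cup\{i\}$ and $\gamma=\angle(P_Sx,P_Sx')$. Then $\theta_{J,k}(x')=\theta_{J,k}(x)$ for $k\in S$, and*

$$\theta_{J,i}(x')-\theta_{J,i}(x)\ge\frac2\pi\,\frac{V_J}{V_S}\,\gamma.$$

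*Proof.* The reflection commutes with $P_J$, so $|P_Jx'|=|P_Jx|$. Let $y,y'$ be the unit vectors in the directions of these two projections. Then $y'=y-2d\alpha_i$ for some $d>0$. For $k\in S$ we have $u_{J,k}\perp\alpha_i$, which gives the first claim.

Write $u=u_{J,i}$, $\theta=\theta_{J,i}(x)$, $\theta'=\theta_{J,i}(x')$ and $\eta=V_J/V_S$. Then

$$y=\cos\theta\,u+\sin\theta\,w,\qquad y'=\cos\theta'\,u+\sin\theta'\,w',$$

where $w,w'\in E_S$ are unit vectors at angle $\gamma$, and $0<\theta,\theta'<\pi$.

Put $\sigma=(\theta'+\theta)/2$ and $\delta=(\theta'-\theta)/2$. By (5), $\cos\theta-\cos\theta'=2d\eta$. Thus $\delta>0$ and

$$\sin\sigma\,\sin\delta=d\eta.\tag{6}$$

Using $\sin\theta\sin\theta'=\sin^2\sigma-\sin^2\delta$, we also have

$$\begin{aligned}d^2=\tfrac14|y-y'|^2&=\sin^2\delta+\sin\theta\,\sin\theta'\,\sin^2(\gamma/2)\\&=\sin^2\delta\,\cos^2(\gamma/2)+\sin^2\sigma\,\sin^2(\gamma/2).\end{aligned}$$

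Hence $d\ge\sin\sigma\,\sin(\gamma/2)$. Now (6) gives $\delta\ge\sin\delta\ge\eta\sin(\gamma/2)\ge\eta\gamma/\pi$. ∎

Put $c_r=(r-1)!\,(\pi/2)^{r-1}$, so that $c_1=1$ and $\frac2\pi c_{r+1}=rc_r$. Define

$$\Phi_J(x)=\frac{c_{|J|}}{V_J}\sum_{k\in J}\theta_{J,k}(x),\qquad \Phi=\sum_{\emptyset\ne J\subseteq[n]}\Phi_J.$$

Consider a fold at $i$. The term $\Phi_{\{i\}}$ changes from $0$ to $\pi$. The other nonempty sets split into pairs $S$ and $J=S\cup\{i\}$, with $S$ nonempty and $i\notin S$.

Fix such a pair. Put $r=|S|$, and let $\gamma$ be as in Lemma 5. By the triangle inequality for angles, each $\theta_{S,k}$ changes by at most $\gamma$. So $\Phi_S$ decreases by at most $rc_r\gamma/V_S$. By Lemma 5, $\Phi_J$ increases by at least

$$\frac{c_{r+1}}{V_J}\cdot\frac2\pi\,\frac{V_J}{V_S}\,\gamma=\frac{rc_r\gamma}{V_S}.$$

Thus $\Phi_S+\Phi_J$ does not decrease, and $\Phi$ increases by at least $\pi$ at every fold. All the angles lie in $[0,\pi]$, so

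$$N\le\sum_{J\ne\emptyset}\frac{|J|!\,(\pi/2)^{|J|-1}}{V_J}\le\frac{n!\,(\pi/2)^{n-1}}{\sqrt{\det G}}\sum_{j=0}^{n-1}\frac{(2/\pi)^j}{j!}.$$

The last sum is less than $e^{2/\pi}<2$. ∎

## 3. Proof of Theorem 1

Write $\rho=\rho(A)$. By the Perron–Frobenius theorem, $Av=\rho v$ for a strictly positive vector $v$.

### The equivalence

The implication (b)⇒(a) is trivial.

**(a)⇒(c).** This step is in the spirit of [7] and does not use (H). A move of size $d$ at $i$ changes $\sum_j\lambda_jv_j$ by $(\rho-2)v_id$. The sum is positive at a nonzero dominant position and nonpositive at the end of a finite game. Hence $\rho<2$.

**(c)⇒(b).** We first show that $A$ is symmetrizable. By (H), we may suppose that all edge products are at least $1$. Suppose the graph has a cycle, with nodes numbered modulo $r\ge3$. For each node $i$ of the cycle,

$$\rho\ge a_{i,i+1}\frac{v_{i+1}}{v_i}+a_{i,i-1}\frac{v_{i-1}}{v_i}.$$

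Sum over $i$ and apply the AM–GM inequality on each edge. This gives $r\rho\ge2r$, contradicting (c). So the graph is a tree, and $A$ is symmetrizable.

Let $w_ia_{ij}=w_ja_{ji}$. Dividing the number at each node $j$ by $\sqrt{w_j}$ turns the game into the game with amplitudes $a_{ij}\sqrt{w_i/w_j}=\sqrt{a_{ij}a_{ji}}$. The new matrix is similar to $A$, and signs are preserved. We may therefore assume that $A$ is symmetric.

Then $G=I-A/2$ is positive definite with unit diagonal. It is the Gram matrix of a basis of unit vectors $\alpha_i$ of $\mathbb R^n$. Represent a position $\lambda$ by the vector $x$ with $\langle x,\alpha_j\rangle=\lambda_j$ for all $j$. Firing $i$ is then exactly a fold at $i$. Theorem 4 gives (b) and the first inequality in (3).

Under (E), a positive definite $G$ has entries $-\cos(\pi/m_{ij})$ on the edges. The connected positive definite Coxeter graphs are exactly those of the finite irreducible Coxeter groups, and all are trees [10, §§2.7, 6.4]. This recovers Donnelly's classification.

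### The second inequality in (3)

Put $c=\cos(\pi/h)$. Since $A$ has trace zero, the eigenvalues of $G$ are $1+ct_j$ with $|t_j|\le1$ and $\sum_jt_j=0$. On this polytope, the concave function $\sum_j\log(1+ct_j)$ attains its minimum at a vertex.

At a vertex, at least $n-1$ coordinates are $\pm1$, so the remaining one is also an integer. Thus $\lfloor n/2\rfloor$ coordinates equal $1$, equally many equal $-1$, and one equals $0$ if $n$ is odd. Hence

$$\det G\ge(1-c^2)^{\lfloor n/2\rfloor}=\sin(\pi/h)^{2\lfloor n/2\rfloor}\ge(2/h)^{2\lfloor n/2\rfloor}.$$

### The lower bound (4)

Consider a game of length $N$ from a nonzero dominant position $\lambda$. Let $z_i$ be the total size of its moves at $i$.

Each matrix $G_J^{-1}=\sum_{r\ge0}(A_J/2)^r$ has nonnegative entries, and $G^{-1}$ has positive entries by connectedness. The final position is nonpositive, so (1) gives $2Gz\ge\lambda$. Hence every $z_i$ is positive.

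**Claim.** *Every nonempty $J\subseteq[n]$ contains an index $k$ such that the coordinate vector of $u_{J,k}$ in the basis $(\alpha_j)$ has $\ell^1$-norm at most $2nN$.*

For $j\in J$ put

$$b_j=\lambda_j+\sum_{i\notin J}z_ia_{ij}\ge0.$$

The vector $b$ is nonzero. If $J=[n]$, this holds because $\lambda\neq0$. Otherwise it follows from connectedness and $z>0$. By (1), $2G_Jz_J\ge b$, and therefore

$$2z_J\ge G_J^{-1}b.\tag{7}$$

Let $(\omega_j)_{j\in J}$ be the basis of $E_J$ dual to $(\alpha_j)_{j\in J}$. Choose $k$ maximizing $b_k|\omega_k|$, so that $b_k>0$.

Initially $P_Jx=\sum_{j\in J}\lambda_j\omega_j$. A move in $J$ preserves $|P_Jx|$. A move of size $d$ at $i\notin J$ adds $d\sum_{j\in J}a_{ij}\omega_j$ to $P_Jx$. So throughout the game,

$$|P_Jx|\le\sum_{j\in J}b_j|\omega_j|\le n\,b_k|\omega_k|.$$

A move at $j\in J$ has size $\langle P_Jx,\alpha_j\rangle\le|P_Jx|$. Together with (7), this gives

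$$b_k\,\|G_J^{-1}e_k\|_1\le2\|z_J\|_1\le2Nn\,b_k|\omega_k|.$$

Since $G_J^{-1}e_k$ is the coordinate vector of $\omega_k$, and $u_{J,k}=\omega_k/|\omega_k|$, the claim follows.

Apply the claim to $J=[n]$, delete the resulting index, and repeat. The $n$ vectors $u_{J,k}$ so obtained form an orthonormal basis. Let $C$ be the matrix whose columns are their coordinate vectors. Then $C^{\mathsf T}GC=I$, so $G^{-1}=CC^{\mathsf T}$.

The least eigenvalue of $G$ is $1-\cos(\pi/h)\le\pi^2/(2h^2)$. Therefore

$$\frac{2h^2}{\pi^2}\le\operatorname{tr}G^{-1}=\sum_{i,j}C_{ij}^2\le n\,(2nN)^2.$$

As $\sqrt2\,\pi<5$, this proves (4). ∎

## 4. Proof of Theorem 2

We construct both games for a degenerate matrix and then perturb it. Burago and Ivanov [3] use a related perturbation of matrices to produce many collisions of hard balls.

Put $\phi=\pi/m$. On the path $1,\dots,n$, call $\{2b-1,2b\}$ the $b$-th *block*, for $1\le b\le k$. Whenever the indices exist, set

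$$a_{2b-1,2b}=a_{2b,2b-1}=2\cos\phi,\qquad a_{2b,2b+1}=1,\qquad a_{2b+1,2b}=\varepsilon.$$

First take $\varepsilon=0$. The rules still make sense, and no move affects an earlier block. The matrix is block triangular, with spectral radius $2\cos\phi$.

**One block.** Start a block at $(p,q)$ and fire its nodes alternately, beginning on the left. The sizes satisfy $d_{t+1}=2\cos\phi\,d_t-d_{t-1}$, so

$$d_t=\frac{p\sin t\phi+q\sin(t-1)\phi}{\sin\phi}.$$

After $t$ moves, the node just fired holds $-d_t$ and the other holds $d_{t+1}$. Since $m$ is even, we obtain two facts.

- If $p,q>0$, the first $m$ moves are legal and end at $(-p,-q)$.
- If $p>0$ and $q=0$, the first $m-1$ moves are legal and end at $(-p,0)$. The right node fires $r=m/2-1$ times, with sizes $f_j=p\sin(2j\phi)/\sin\phi$ for $1\le j\le r$.

**A long sequence.** We prove the following by downward induction on $b$.

*Suppose node $2b-1$ holds $p>0$ and nodes $2b,\dots,2k$ hold $0$. Then there is a legal sequence of at least $(m-1)(r-1)^{k-b}$ moves in blocks $b,\dots,k$, after which node $2b-1$ holds $-p$ and nodes $2b,\dots,2k$ again hold $0$.*

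The case $b=k$ is the second fact above. For $b<k$, define

$$g_j=p\,\frac{\sin(2j+1)\phi-(-1)^j\sin\phi}{\sin2\phi}\qquad(0\le j\le r).$$

Then $g_{j-1}+g_j=f_j$ and $g_0=0$. Since $r$ is even and $(2r+1)\phi=\pi-\phi$, we have $g_r=0$. For $0<j<r$ we have $\phi<(2j+1)\phi<\pi-\phi$, so $g_j>0$.

Play the $m-1$ moves in block $b$, with the following insertions. Just before the $j$-th firing of node $2b$, node $2b+1$ will hold $-g_{j-1}$ and nodes $2b+2,\dots,2k$ will hold $0$. This is true for $j=1$. The firing changes $-g_{j-1}$ to $g_j$.

If $j<r$, insert the sequence given by the induction hypothesis. It changes $g_j$ to $-g_j$, restores the zeros, and does not affect block $b$. If $j=r$, node $2b+1$ is left at $g_r=0$. We have inserted $r-1$ sequences, which completes the induction.

Taking $b=1$ gives a legal sequence of at least $(m-1)(m/2-2)^{k-1}$ moves from $(1,0,\dots,0)$.

**Perturbation.** Legality of a fixed finite sequence is a finite set of strict inequalities, continuous in the position and the amplitudes. So the long sequence is also legal from some strictly positive position $\lambda$.

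From $\lambda$ we can instead play $m$ moves in each block in turn, from left to right, and then fire node $n$ once if $n$ is odd. This takes at most $km+1$ moves and leaves every number strictly negative.

For all small $\varepsilon>0$, both sequences remain legal from $\lambda$, and the short one still ends at a strictly negative position. The long one extends to a game. The spectral radius is continuous, so $h\to m$ as $\varepsilon\to0$. ∎

## 5. Proof of Theorem 3

Given an order of the nodes, write $A=U+L$, with $U$ strictly upper triangular and $L$ strictly lower triangular.

**Lemma 6.** *If the round-robin game from some nonzero dominant position $\lambda$ is finite, then $\rho(U+qL)<1+q$ for every $q\in(0,1)$.*

*Proof.* Let the row vector $z^{(t)}$ record the total sizes of the moves at each node during the first $t$ sweeps, with $z^{(0)}=0$. By (1), when node $j$ is visited in sweep $t$ it holds

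$$p=\lambda_j-2z_j^{(t-1)}+\sum_{i<j}z_i^{(t)}a_{ij}+\sum_{i>j}z_i^{(t-1)}a_{ij}.$$

We have $z_j^{(t)}-z_j^{(t-1)}=\max(p,0)\ge p$. So for all $t\ge1$, including sweeps after the game has ended,

$$z^{(t)}+z^{(t-1)}\ge\lambda+z^{(t)}U+z^{(t-1)}L.$$

The sequence $z^{(t)}$ is eventually constant, so $Z=\sum_{t\ge1}q^tz^{(t)}$ converges. It satisfies $Z\ge0$ and

$$(1+q)Z\ge\frac q{1-q}\,\lambda+Z(U+qL).$$

The matrix $U+qL$ is nonnegative and irreducible. Multiplying on the right by its positive Perron vector $y$ gives

$$\bigl(1+q-\rho(U+qL)\bigr)\,Zy\ge\frac q{1-q}\,\lambda y>0.$$

Since $Zy\ge0$, the lemma follows. ∎

If $A$ is symmetrizable, Theorem 1 applies to every $sA$. Suppose that it is not.

Let $u$ and $v$ be positive left and right Perron vectors of $A$ with $uv=1$, and put $F_{ij}=u_ia_{ij}v_j$. If $F$ were symmetric, the weights $w_i=u_i/v_i$ would symmetrize $A$. Hence $F_{kl}\ne F_{lk}$ for some $k,l$. For each order of the nodes, put

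$$\Delta=uUv-uLv=\sum_{i\text{ before }j}(F_{ij}-F_{ji}).$$

Take an order in which $k$ and $l$ are consecutive. Interchanging them changes $\Delta$, so $\Delta\neq0$ for some order. Reversing that order if necessary, we get $\Delta>0$. Since $uUv+uLv=\rho(A)$, this means $uLv<\rho(A)/2$.

Let $f(q)=\rho(U+qL)$. The Perron eigenvalue is simple, so $f$ is differentiable at $1$, with

$$f'(1)=uLv<f(1)/2.$$

Thus $f(q)/(1+q)$ has negative derivative at $q=1$. Choose $q\in(0,1)$ with $f(q)/(1+q)>\rho(A)/2$, and put $s_0=(1+q)/f(q)<2/\rho(A)$. For $s\ge s_0$ we have $\rho(sU+qsL)\ge1+q$. Lemma 6, applied to $sA$, completes the proof. ∎

**Example.** The implication (a)⇒(b) can also fail without (H). On the 4-cycle, take $a_{i,i+1}=1.8$ and $a_{i+1,i}=0.1$, and start from $(1,1,1,1)$.

Firing the pairs $\{1,3\}$ and $\{2,4\}$ alternately reproduces the two-node game with both amplitudes $1.9$. That game is finite by Theorem 1. However, for the order $1,2,3,4$ and $q=1/3$, we have

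$$\rho(U+qL)\ge1.8\cdot3^{-1/4}>4/3.$$

By Lemma 6, the round-robin game from the same position is infinite.

## 6. Billiards and collisions on a line

**Corollary 7.**

1. *A billiard trajectory in a cone bounded by $n$ hyperplanes with linearly independent unit normals, of Gram matrix $G$, has at most $K_n/\sqrt{\det G}$ reflections.*
2. *Let $n+1$ point masses $m_0,\dots,m_n$ move on a line with binary elastic collisions, and put $R=\max m_j/\min m_j$. The number of collisions is at most $2^{(n-1)/2}K_n\,R^{\lfloor n/2\rfloor/2}$.*

The problem in part 2 goes back to Gal'perin [9] and Sinai [13]. For comparison, (2) gives $O_n(R^{n-1})$.

*Proof.* Take the $\alpha_i$ to be the outward normals. Each reflection is then a fold of the velocity, which proves part 1.

For part 2, number the particles from left to right and let $v_j$ be their velocities. Put

$$x=\bigl(\sqrt{m_j}\,v_j\bigr)_{j=0}^n,\qquad \beta_i=\frac{e_{i-1}}{\sqrt{m_{i-1}}}-\frac{e_i}{\sqrt{m_i}},\qquad\alpha_i=\frac{\beta_i}{|\beta_i|}.$$

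A collision of particles $i-1$ and $i$ requires $\langle x,\beta_i\rangle=v_{i-1}-v_i>0$. By conservation of momentum and energy, it is a fold at $i$. By the Cauchy–Binet formula, the $\beta_i$ have Gram determinant $(\sum m_j)/\prod m_j$. Hence

$$\frac1{\det G}=\frac{\prod_{i=1}^n(m_{i-1}+m_i)}{m_1\cdots m_{n-1}\sum_jm_j}\le\prod_{i=1}^{n-1}\Bigl(1+\frac{m_{i-1}}{m_i}\Bigr).$$

Each factor is at most $2R$. A product of two consecutive factors expands into four terms, each at most $R$. So the whole product is at most $2^{n-1}R^{\lfloor n/2\rfloor}$, and Theorem 4 applies. ∎

**What remains open.** I have not classified the admissible matrices outside (H), although $\rho(A)<2$ remains necessary there. The constants are not claimed to be optimal in $n$. Theorem 2 proves sharpness for games and foldings, not for physical collisions.
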